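\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\bC}{\mathbf C}
\newcommand{\barM}{\overline M}
\newcommand{\virt}{^{\mathrm{vir}}}
\newcommand{\dual}{^{\vee}}
\newcommand{\Rpi}{\mathbf R\pi_*}
\newcommand{\etop}{e^{\mathrm{top}}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title{A short proof of the comparison theorem for Witten's top Chern class}
\author{Claude}
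\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang, Li and Li proved that, in the narrow case, the cosection localized construction of Witten's top Chern class agrees with the constructions of Polishchuk--Vaintrob and of Fan--Jarvis--Ruan. We give a short proof. Its main step shows that there is only one natural way to localize a top Chern class by a section and a cosection that annihilates it. No localized Chern character has to be computed, and no section has to be perturbed.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we compare three constructions of Witten's top Chern class, using only the formal properties of localized Euler classes.

Let $([\CC^n/G],W)$ be a Landau--Ginzburg (LG) space. Let $\barM_{g,\gamma}(G)$ be the moduli stack of genus $g$ stable $G$-spin curves $(\cC,\cL_1,\dots,\cL_n)$ with monodromies $\gamma$ at the markings. For $W=x^d$, Witten \cite{Wi} proposed a class on this stack that plays the role of a top Chern class of the cohomology of the $\cL_j$. Polishchuk and Vaintrob \cite{PV1} constructed it from the localized Chern character of a two-periodic complex, and Chiodo \cite{Ch} recovered their class from $K$-theory. Fan, Jarvis and Ruan \cite{FJR1,FJR2} gave an analytic construction for general $W$. For narrow $\gamma$, Chang, Li and Li \cite{CLL} applied the cosection localization of Kiem and Li \cite{KL} to the stack $\barM_{g,\gamma}(G)^p$ of spin curves with fields, and proved the following.

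\begin{theo}[{\cite[Thm.~1.2]{CLL}}]\label{main}
Let $([\CC^n/G],W)$ be an LG space, let $\gamma$ be narrow, and let $\epsilon=\sum_j\chi(\cL_j)$.
\begin{enumerate}
\item The class $[\barM_{g,\gamma}(G)^p]\virt\in A_*(\barM_{g,\gamma}(G))$ equals the class of Polishchuk and Vaintrob whenever the latter is defined.
\item Its image in $H_*(\barM_{g,\gamma}(G),\QQ)$ is $(-1)^\epsilon$ times the class of Fan, Jarvis and Ruan.
\end{enumerate}
\end{theo}

The sign reflects a choice of orientation, and is the one in \cite[Thm.~5.6]{CLL}.

All three classes can be expressed through a \emph{triple} $(V,\zeta,\eta)$ on a stack $Y$. By this we mean a vector bundle $V$ with sections $\zeta\in\Gamma(V)$ and $\eta\in\Gamma(V\dual)$ such that $\eta(\zeta)=0$. We write $X=(\zeta=0)$, $D=(\zeta=\eta=0)$ and $\sigma=\eta|_X$. Part (1) will follow from a uniqueness theorem, in which $0^!_\sigma$ is the localized Gysin map of \cite{KL} and $C_{X/Y}\subset V|_X$ is the normal cone.

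\begin{theo}\label{unique}
Suppose that to every triple there is assigned a bivariant class $\kappa(V,\zeta,\eta)\in A^*(D\to Y)$, not necessarily homogeneous, such that
\begin{enumerate}
\item[(N1)] $\kappa$ commutes with pullback of triples;
\item[(N2)] the image of $\kappa(V,\zeta,\eta)$ in $A^*(Y)$ is the top Chern class of $V$.
\end{enumerate}
Then $\kappa(V,\zeta,\eta)[Y]=0^!_\sigma[C_{X/Y}]$ for every triple on an integral stack $Y$.
\end{theo}

The reason is as follows. After a blow-up there is an obvious class satisfying (N1) and (N2). In a universal family, its difference with $\kappa$ is killed by an Euler class, and this Euler class can be cancelled.

Let us compare this with the earlier proofs. Part (1) is proved in \cite[\S5.2]{CLL}, and in greater generality by Kim and Oh \cite[\S2]{KO}. Both proofs blow up $(\eta=0)$, as we do, since the blow-up is built into the definition of $0^!_\sigma$. Both then compute the localized Chern character. They deform $V$ to a direct sum, factor the two-periodic complex as a tensor product, compare it with bounded Koszul complexes, apply the Riemann--Roch formula for the Koszul--Thom complex, and collect Todd classes. Lemma \ref{cancel} replaces all of these steps, and it does not involve the complex.

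Part (2) is proved in \cite[\S5.1]{CLL} by perturbing a smooth section and invoking the equivalence of the analytic and algebraic localized Gysin maps \cite[Appendix]{KL}; see also \cite{KL2} for localized Gysin maps in homology. Here a real linear isomorphism of bundles on the same blow-up suffices. Both parts also require an identification of the virtual normal cone. In \cite{CLL} this uses a special resolution, a duality computation and an independence lemma. We read it off from a connecting homomorphism, for any resolution.

We use the definition of the class in \cite{CLL}, but no result of \cite{CLL} or \cite{KO}. As in \cite{CLL}, the analytic class enters through the finite dimensional description of it given by Fan, Jarvis and Ruan (Proposition \ref{FJR}), which we quote.

Several ideas are borrowed. Passing to a tautological section is used in \cite{PV1,KO}. Cancelling an equivariant Euler class is a device of Atiyah and Bott \cite[\S13]{AB}, and we approximate $B\mathbb G_m$ by $\PP^m$ as in \cite{EG}. For the Polishchuk--Vaintrob class, the formula of Lemma \ref{cancel} is the splitting principle of \cite[\S2.4]{KO}, and it has an analogue for square root Euler classes \cite{OT,KP}. What is new here is that (N1) and (N2) alone force it. The isomorphism in Lemma \ref{top} is an instance of the identification of a maximal isotropic subbundle with a real form, used in \cite{OT}; compare \cite{Sa}.

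The plan is as follows. In \S2 we recall the cosection localized class and express it through a triple. In \S3 we prove Theorem \ref{unique}, and in \S4 we deduce Theorem \ref{main}.

\section{Spin curves with fields and their virtual cycles}

We work over $\CC$. Apart from cone stacks, all stacks are separated Deligne--Mumford stacks of finite type, and a variety is an integral scheme. Chow groups and bivariant classes are those of \cite{Fu,Vi}, with rational coefficients. We write $H_*$ for rational Borel--Moore homology and $\cl:A_*\to H_*$ for the cycle map. Pullbacks of bundles and sections keep their names.

\subsection{The obstruction theory and the cosection}

An LG space consists of a non-degenerate quasi-homogeneous polynomial $W=\sum_a\alpha_aW_a$, with monomials $W_a=\prod_jx_j^{m_{aj}}$, and a finite group $G$ of diagonal symmetries of $W$ containing the exponential grading element. In particular, $0\in\CC^n$ is the only critical point of $W$.

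The stack $M=\barM_{g,\gamma}(G)$ is smooth and proper \cite{FJR2,PV2}. Its universal twisted curve $\pi:\cC\to M$ carries the divisor of markings $\Sigma$, line bundles $\cL_j$, and isomorphisms $W_a(\cL_1,\dots,\cL_n)\cong\omega_\pi(\Sigma)$. That $\gamma$ is narrow means that the stabilizer of each marking acts non-trivially on each $\cL_j$. Hence $\Rpi(\cL_j|_\Sigma)=0$, and
\begin{equation}\label{narrow}
\Rpi\cL_j(-\Sigma)=\Rpi\cL_j .
\end{equation}

Put $\cE=\bigoplus_j\cL_j$. The stack $X=\barM_{g,\gamma}(G)^p$ parameterizes spin curves together with a section $\rho$ of $\cE$. The universal $\rho$ is a morphism from $\cC_X=\cC\times_MX$ to the total space of $\cE$. Its differential relative to $\cC$ is an element
\begin{equation}\label{phi}
\phi\in\Hom(\cE\dual,\pi^*L_{X/M})=\Hom\bigl((\Rpi\cE)\dual|_X,L_{X/M}\bigr),
\end{equation}
and this is a perfect relative obstruction theory \cite[Prop.~2.5]{CL}. It embeds the intrinsic normal cone $\bC_{X/M}$ in $h^1/h^0(\Rpi\cE|_X)$.

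Since $\partial_jW(\rho)$ is a section of $\omega_\pi(\Sigma)\otimes\cL_j\dual$, Serre duality and \eqref{narrow} give a cosection of the obstruction sheaf,
\[
\sigma(\dot\rho_1,\dots,\dot\rho_n)=\sum_j\langle\partial_jW(\rho),\dot\rho_j\rangle,\qquad\dot\rho_j\in H^1(\cL_j).
\]
It vanishes at a closed point exactly when all $\partial_jW(\rho)$ vanish, that is, when $\rho=0$. So its zero set is $M\subset X$. The class of Chang, Li and Li is by definition
\[
[\barM_{g,\gamma}(G)^p]\virt=0^!_\sigma[\bC_{X/M}]\in A_*(M).
\]

\subsection{The localized Gysin map}\label{gysin}

We recall $0^!_\sigma$ from \cite[\S\S2--3]{KL}. Let $V$ be a vector bundle on any stack $X$, and let $\sigma:V\to\cO_X$ have zero locus $D$. Let $V(\sigma)\subset V$ be the locus of vectors killed by $\sigma$. The homomorphism $0^!_\sigma:A_*(V(\sigma))\to A_*(D)$ is defined by two rules.
\begin{enumerate}
\item[(a)] On cycles in $V|_D$ it is the ordinary Gysin map $0^!_V$.
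\item[(b)] Let $f:S\to X$ be a proper morphism from a variety such that $f^*\sigma$ has image $\cO_S(-Z)$, for an effective Cartier divisor $Z$. Let $K=\ker f^*\sigma$. If a subvariety $T\subset K$ is generically finite over its image in $V$, then
\[
0^!_\sigma f_*[T]=-f_*\bigl(Z\cdot0^!_K[T]\bigr).
\]
\end{enumerate}
These rules depend only on $\sigma|_{X_{\rm red}}$, up to a non-zero constant. For a bundle stack presented as a quotient of $V$, one first pulls cycles back to $V$.

\subsection{Two-term resolutions}\label{res}

Let $F=[\zeta:F^0\to F^1]$ be a complex of vector bundles on $M$ with an isomorphism $F\cong\Rpi\cE$. Let $Y$ be the total space of $F^0$, and let $V$ be the pullback of $F^1$ to $Y$. Then $\zeta$ is a section of $V$, and its zero locus is $X$.

\begin{defi}\label{model}
A model is such a complex $F$ together with $\eta\in\Gamma(Y,V\dual)$ such that $\eta(\zeta)=0$ and such that, up to a non-zero constant, $\eta$ agrees at the closed points of $X$ with the composite $F^1\to H^1(\cE)\xrightarrow{\sigma}\CC$.
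\end{defi}

Thus a model gives a triple with $D_{\rm red}=M$. The other two constructions start from the following models. By \eqref{narrow}, cup product and the trace define morphisms in the derived category
\[
\nu_a:\ \bigotimes_j\Sym^{m_{aj}}\Rpi\cL_j\longrightarrow\Rpi\omega_\pi\longrightarrow\cO_M[-1].
\]
Polishchuk and Vaintrob choose two-term resolutions $F_j\cong\Rpi\cL_j$ by vector bundles on which the $\nu_a$ are given by chain maps (\cite[\S\S4--5]{PV1} for $W=x^d$, and \cite[\S4.2]{PV2} in general). They take $F=\bigoplus F_j$ and, up to normalization,
\[
\eta_y(v)=\sum_a\alpha_a\,\nu_a\Bigl(\sum_j\partial_jW_a(y)\,v_j\Bigr),\qquad y\in F^0,\ v\in F^1.
\]
If $v=\zeta(y)$, the inner sum is the coboundary of $W_a(y)$, so $\eta(\zeta)=0$. If $\zeta(y)=0$, it is a cocycle representing the cup product in the definition of $\sigma$. So this is a model.

\begin{lemm}\label{cone}
For any $F\cong\Rpi\cE$ as above, the preimage of $\bC_{X/M}$ under $V|_X\to[F^1/F^0]|_X$ is $C_{X/Y}$. Hence for every model,
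\[
[\barM_{g,\gamma}(G)^p]\virt=0^!_\sigma[C_{X/Y}].
\]
\end{lemm}

\begin{proof}
The first assertion is \'etale local on $M$, so we may take $M$ affine. Let $I$ be the ideal of $X\subset Y$, let $J=I/I^2$, and let $X'\subset Y$ be defined by $I^2$. As $X$ is affine, the truncation of $\phi$ is represented by a chain map
\[
F\dual|_X\longrightarrow[J\to\Omega_{Y/M}|_X].
\]
Its component in degree $-1$ is an element $\theta\in F^1\otimes J$. By a homotopy we can move $\theta$ freely within its class in $H^1(F\otimes J)=H^1(\cC,\cE\otimes\pi^*J)$.

This class is the composite of $\phi$ with the class $L_{X/M}\to J[1]$ of the extension $X\subset X'$. By \eqref{phi} and \cite[III.2.2.4]{Il}, it is the obstruction to extending $\rho$ from $\cC_X$ to $\cC_{X'}$. Up to a universal sign, it is therefore the image of $\rho$ under the connecting homomorphism of
\[
0\longrightarrow\cE\otimes\pi^*J\longrightarrow\cE\otimes\pi^*\cO_{X'}\longrightarrow\cE\otimes\pi^*\cO_X\longrightarrow0.
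\]
By the projection formula we may compute this with $F$ in place of $\cE$. Then $\rho$ is the tautological element $y\in F^0\otimes\cO_X$. It lifts to the tautological element of $F^0\otimes\cO_{X'}$, whose coboundary is $\zeta(y)\in F^1\otimes J$. So we may take $\theta=\pm\zeta(y)$.

But $\zeta(y)$ is the element that defines the embedding $C_{X/Y}\subset V|_X$. Since $C_{X/Y}\to\bC_{X/M}$ is smooth and surjective, $\bC_{X/M}$ is the stack-theoretic image of $C_{X/Y}$ in $[F^1/F^0]|_X$. The cone $C_{X/Y}$ is invariant under $-1$ and under translation by $T_{Y/M}|_X=F^0|_X$ \cite[Lemma~3.2]{BF}, so it is the preimage of its image.
\end{proof}

\section{Localized top Chern classes of triples}

In this section $(V,\zeta,\eta)$ is an arbitrary triple, and $r=\rank V$.

We write $e(N)$ for the top Chern class of a vector bundle $N$ on $B$. A section $s$ of $N$ defines the localized top Chern class $e(N,s)\in A^*((s=0)\to B)$, the pullback by $s$ of the Gysin map of the zero section \cite[\S14.1, Ch.~17]{Fu}. It commutes with pullback, and its image in $A^*(B)$ is $e(N)$. If $B$ is a variety, then $e(N,s)[B]=0^!_N[C_{(s=0)/B}]$.

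\subsection{Adapted subbundles}\label{adapted}

\begin{defi}
A subbundle $K\subset V$ is adapted to the triple if $\zeta$ is a section of $K$ and $\eta$ is a section of $L:=(V/K)\dual\subset V\dual$. In this case we put $l=\rank L$ and
\[
e_K=(-1)^l\,e(L,\eta)\,e(K,\zeta).
\]
\end{defi}

The bivariant class $e_K$ is supported on $(\zeta=\eta=0)$ and commutes with pullback. When supports are forgotten it becomes $e(V/K)e(K)=e(V)$.

A triple on an integral stack $Y$ acquires an adapted subbundle on a cover. Choose a finite surjection $Y_1\to Y$ from a variety \cite[Prop.~2.6]{Vi}. If $\eta=0$, let $B=Y_1$ and $K=V$. Otherwise let $B$ be the blow-up of $Y_1$ along $(\eta=0)$, with exceptional divisor $Z$, and let $K$ be the kernel of the surjection $\eta:V\to\cO_B(-Z)$. Then $L=\cO_B(Z)$, and $\eta$ is its canonical section.

In both cases $K$ is adapted, and $\lambda:B\to Y$ is proper, is finite over $(\eta\ne0)$, and satisfies $\lambda_*[B]=k[Y]$ for some $k>0$. We also write $\lambda$ for its base changes. We will show that each of the three constructions gives the class
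\begin{equation}\label{Theta}
\Theta=k^{-1}\lambda_*\bigl(e_K[B]\bigr)\in A_*(D).
\end{equation}
For cosection localization this amounts to unwinding the definition.

\begin{lemm}\label{KL}
The cycle $[C_{X/Y}]$ lies in $V(\sigma)$, and $0^!_\sigma[C_{X/Y}]=\Theta$.
\end{lemm}

\begin{proof}
Let $C\subset K$ be the normal cone of $\lambda^{-1}(X)$ in $B$, so that $e(K,\zeta)[B]=0^!_K[C]$. Specialization to the normal cone commutes with proper pushforward (\cite[proof of Prop.~4.2]{Fu}, \cite[\S3]{Vi}), so $\lambda_*[C]=k[C_{X/Y}]$. As $\eta$ kills $K$, this gives the first claim. For the second, it suffices to show that for each irreducible component $T$ of $C$,
\begin{equation}\label{T}
0^!_\sigma\lambda_*[T]=(-1)^l\lambda_*\bigl(e(L,\eta)\,0^!_K[T]\bigr).
\end{equation}
The image $S\subset B$ of the cone $T$ is a closed subvariety, and we compute the right side over $S$.

If $\eta|_S=0$, then by the excess intersection formula the right side is
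\[
\lambda_*\bigl(e(V/K)\,0^!_K[T]\bigr)=\lambda_*0^!_V[T]=0^!_V\lambda_*[T],
\]
so \eqref{T} is rule (a) of \S\ref{gysin}. If $\eta|_S\neq0$, the right side is $-\lambda_*(Z\cdot0^!_K[T])$ and $T$ is generically finite over its image, so \eqref{T} is rule (b) for $S\to X$.
\end{proof}

\subsection{The proof of uniqueness}

The next lemma is the heart of the paper.

\begin{lemm}\label{cancel}
Let $\kappa$ satisfy {\rm(N1)} and {\rm(N2)}. If $K$ is adapted to a triple on a variety $B$, then $\kappa(V,\zeta,\eta)[B]=e_K[B]$.
\end{lemm}

\begin{proof}
For any triple with an adapted subbundle, put $u=\kappa-e_K$. This class commutes with pullback, and it becomes zero when supports are forgotten.

Let $b=\dim B$ and $m=r+b$. On $P=B\times\PP^m$, let $h=c_1(\cO(1))$ and
\[
N=K(1)\oplus L(-1).
\]
On the total space of $N$, the tautological sections of $K(1)$ and $L(-1)$ make $V(1)$ into a triple, to which $K(1)$ is adapted. Their common zero locus is the zero section $i:P\to N$. So we obtain a class $\beta=u[N]\in A_*(P)$ with $i_*\beta=0$. By the self-intersection formula,
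\[
e(V(1))\,\beta=(-1)^le(N)\,\beta=(-1)^l\,i^*i_*\beta=0.
\]
Write $c(V)^{-1}=\sum_js_j(V)$. Since $V$ comes from $B$, the $s_j(V)$ with $j>b$ act as zero on $A_*(P)$. Thus, as operators on $A_*(P)$,
\[
h^m=\Bigl(\sum_{j=0}^bs_j(V)h^{b-j}\Bigr)\Bigl(\sum_{j=0}^rc_j(V)h^{r-j}\Bigr).
\]
The second factor is $e(V(1))$, so $h^m\beta=0$. Let $\iota$ be the inclusion of a point $p$ in $\PP^m$, and let $\mathrm{pr}:P\to B$ be the projection. Then
\[
\iota^!\beta=\mathrm{pr}_*(h^m\beta)=0\in A_*(B).
\]

The original triple and subbundle are the pullbacks of the tautological ones along the section $f=(\zeta,\eta):B\to K\oplus L=N|_{B\times p}$. This section is a regular embedding, and $f^!\iota^![N]=[B]$. Bivariant classes commute with refined Gysin maps by definition, so
\[
u[B]=u\bigl(f^!\iota^![N]\bigr)=f^!\iota^!\bigl(u[N]\bigr)=f^!\iota^!\beta=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
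Bivariant classes commute with proper pushforward. With $\lambda:B\to Y$ as in \S\ref{adapted}, Lemmas \ref{cancel} and \ref{KL} give
\[
\kappa[Y]=k^{-1}\lambda_*(\kappa[B])=\Theta=0^!_\sigma[C_{X/Y}].\qedhere
\]
\end{proof}

\section{Comparison of the constructions}

Let $(V,\zeta,\eta)$ be the triple of a model. Since $M$ is smooth, we may treat one connected component at a time and assume that $Y$ is integral. By Lemmas \ref{cone} and \ref{KL},
\begin{equation}\label{all}
[\barM_{g,\gamma}(G)^p]\virt=0^!_\sigma[C_{X/Y}]=\Theta\in A_*(M).
\end{equation}

\subsection{The construction of Fan, Jarvis and Ruan}

For a continuous section $s$ of a complex vector bundle $N$, let $\etop(N,s)$ be the pullback by $s$ of the Thom class. It is a cohomology class with supports in $(s=0)$, and it is multiplicative in direct sums. If $N$ and $s$ are algebraic, then by \cite[Thm.~19.2]{Fu},
\begin{equation}\label{cl}
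\cl\bigl(e(N,s)\,\alpha\bigr)=\etop(N,s)\cap\cl(\alpha).
\end{equation}

Choose a hermitian metric on $F^1$. For $\xi\in V\dual$, define $\xi^\dagger\in V$ by $\xi=(\,\cdot\,,\xi^\dagger)$. The Witten map is the smooth section $w=\zeta+\eta^\dagger$ of $V$. Its two summands are orthogonal because $\eta(\zeta)=0$, so $w$ vanishes exactly on $M$. We quote the following result, in the form and with the sign used in \cite{CLL}.

\begin{prop}[{\cite[Thm.~4.1.8(5)]{FJR2}}]\label{FJR}
Let $\gamma$ be narrow, and take the model of Polishchuk and Vaintrob described in \S\ref{res}. Then the class of Fan, Jarvis and Ruan is $(-1)^\epsilon\,\etop(V,w)\cap[Y]\in H_*(M)$, where $\epsilon=\rank F^0-\rank F^1$.
\end{prop}

\begin{lemm}\label{top}
We have $\etop(V,w)\cap[Y]=\cl(\Theta)$.
\end{lemm}

\begin{proof}
On $B$, the map $\xi\mapsto\xi^\dagger$ carries $L$ antilinearly onto the orthogonal complement of $K$. Hence
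\[
K\oplus L\longrightarrow V,\qquad(v,\xi)\longmapsto v+\xi^\dagger,
\]
is an isomorphism of real vector bundles. It multiplies the orientation by $(-1)^l$, and it takes $(\zeta,\eta)$ to $w$. Therefore, with supports in $\lambda^{-1}(D)$,
\[
\lambda^*\etop(V,w)=(-1)^l\,\etop(L,\eta)\cup\etop(K,\zeta).
\]
Cap both sides with $[B]$ and push forward by $\lambda$. The left side gives $k\cdot\etop(V,w)\cap[Y]$ by the projection formula. The right side gives $k\cdot\cl(\Theta)$ by \eqref{cl} and \eqref{Theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Combine \eqref{all}, Lemma \ref{top} and Proposition \ref{FJR}.
\end{proof}

\subsection{The construction of Polishchuk and Vaintrob}

For any triple, contraction with $\zeta$ plus exterior product with $\eta$ makes $S^\bullet=\bigwedge V\dual$ a two-periodic complex, strictly exact off $D$. Polishchuk and Vaintrob attach to it a localized Chern character $\ch^Y_D(S^\bullet)\in A^*(D\to Y)$ \cite[\S2.2]{PV1}; the same definition is written out for stacks in \cite[\S2.1]{KO}. Put
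\[
\kappa_{PV}(V,\zeta,\eta)=\td(V|_D)\cdot\ch^Y_D(S^\bullet).
\]
Their Witten's top Chern class is $\kappa_{PV}(V,\zeta,\eta)[Y]\in A_*(M)$, for the triple of their model \cite[\S\S4.1, 5.1]{PV1}.

We need two elementary properties of the localized Chern character \cite[\S2.2, Prop.~2.3(i),(iii)]{PV1}. It commutes with pullback, and its image in $A^*(Y)$ is $\ch(S^{\rm even})-\ch(S^{\rm odd})$.

\begin{proof}[Proof of Theorem \ref{main}(1)]
The first property gives (N1) for $\kappa_{PV}$. The second gives (N2), by the identity $\td(V)\sum_j(-1)^j\ch(\bigwedge^jV\dual)=e(V)$ \cite[Ex.~3.2.5]{Fu}. By Theorem \ref{unique} and \eqref{all}, for every model,
\[
\kappa_{PV}(V,\zeta,\eta)[Y]=0^!_\sigma[C_{X/Y}]=[\barM_{g,\gamma}(G)^p]\virt.\qedhere
\]
\end{proof}

We did not assume that the Polishchuk--Vaintrob cycle is homogeneous, or that it is independent of the model. Both facts, first proved in \cite[\S\S3--4]{PV1}, follow from the last formula.

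\end{document}
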